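\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\modd}{M(\mathit{odd})}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\newo}{\mathcal{O}}

\title{A short proof of Monsky's theorem on a mod 2\\ Hecke algebra of level 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monsky realized a subquotient of the mod~2 modular forms of level $\Gamma_0(5)$ as an explicit space $W\subset\Z/2[[x]]$, and proved that its completed shallow Hecke algebra is $\Z/2[[T_3,T_7]][\varepsilon]/(\varepsilon^2)$. We give a short, elementary and self-contained proof.

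A height function, got by reading binary expansions in base $\sqrt2$, shows that $T_3:W\to W$ is onto and bounds its kernel. One coefficient of a binary theta series then determines the kernel, along with what we need about $T_7$ and $T_{11}$. The rest is linear algebra.
\end{abstract}

\section{Mod 2 forms of level $\bm{\Gamma_0(5)}$ and the Fricke involution}
\label{s1}

For an odd prime $p$, let $T_p$ be the operator $\sum c_nx^n\mapsto\sum c_{pn}x^n+\sum c_nx^{pn}$ on $\Z/2[[x]]$. These operators commute. Let $F=\sum_{n>0,\ n\ \mathit{odd}}x^{n^2}$, the reduction of Ramanujan's $\Delta$. Nicolas and Serre \cite{NS1}, \cite{NS2} found that the span of the odd powers of $F$ has a basis $m_{i,j}$ on which $T_3$ and $T_5$ act by lowering $i$ and $j$. Its completed Hecke algebra is therefore $\Z/2[[T_3,T_5]]$. Monsky obtained analogues in level 3 \cite{M3} and level 5 \cite{M5}. This note concerns the second.

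Put $G=F(x^5)$ and $D=F+F(x^{25})=\sum_{n>0,\ (n,10)=1}x^{n^2}$. Series $D_k=x^k+\cdots$, for $k>0$ prime to 10, are defined by
\[
D_1=D,\quad D_3=D^8/G,\quad D_7=D^2G,\quad D_9=D^4G,\quad D_{k+10}=G^2D_k.
\]
Let $W$ be their span. Let $\chi$ be the quadratic character mod 20 with kernel $\{1,3,7,9\}$. The $D_k$ with $\chi(k)=1$ span $W_a$, and the others span $W_b$. From now on $p$ is a prime other than 2 and 5, $X=T_3$ and $Y=T_7$. Monsky's theorem has four parts.

\begin{enumerate}
\item[(1)] $W$ is stable under each $T_p$. When $\chi(p)=1$, so are $W_a$ and $W_b$. When $\chi(p)=-1$, $T_p$ maps each of them into the other.
\item[(2)] $W$ is isomorphic, as Hecke module, to the subquotient $N2/N1$ (see Definition~\ref{N2}) of the space of odd mod~2 modular forms of level $\Gamma_0(5)$.
\item[(3)] $W_a$ has a basis $m_{i,j}$, $i,j\ge0$, with $m_{0,0}=D$, $Xm_{i,j}=m_{i-1,j}$ and $Ym_{i,j}=m_{i,j-1}$. Here a term with a negative index is $0$.
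\item[(4)] The completed shallow Hecke algebra of $W$ is $\Z/2[[X,Y]][\varepsilon]/(\varepsilon^2)$.
\end{enumerate}

As in \cite{NS2}, the completed algebra is the inverse limit of the algebras that the $T_p$ generate on the finite-dimensional Hecke-stable subspaces.

The proof in \cite{M5} relies on the analysis of a variant of the Nicolas--Serre code carried out in \cite{Mv}, and on formalism from \cite{M3}. It also uses groups of classes of ideals in $\Z[\sqrt{-10}]$, and the modular equation of level 11 with a table of initial values. Deo and Medvedovsky \cite{DM2} later determined the mod~2 Hecke algebra of level 5, and its quotient acting on newforms, by another route. They combine deformations of Galois pseudorepresentations with the nilpotence method of \cite{Me}.

We assume no result from these papers, but we take several ideas from them. From \cite{M5} come the basis and grading of section~\ref{s2}, the recursion for $T_3$, the plan of filling the kernel of $T_3$ with theta series from $\mathbb{Q}(\sqrt{-10})$, and the reason $T_{11}^2$ is a square in $\Z/2[[X,Y]]$. Monsky also remarks that $N2$ is the kernel of a trace. Traces and the Atkin--Lehner involution are applied to his filtration in \cite{DM1}. Induction by means of Frobenius powers of the recursion is due to Gerbelli-Gauthier \cite{GG}. Reading digits in a smaller base is the device behind the ``content'' of Bella\"iche \cite[Appendix]{BK} and Medvedovsky \cite{Me}.

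There are two main simplifications. In section~\ref{s3} we use the base $\sqrt2$. This makes the recursion homogeneous, while every carry strictly lowers the height, so that one short induction replaces \cite{Mv} and treats $W_a$ and $W_b$ together. In section~\ref{s4} we generate the kernel of $T_3$ from theta series lying in $W_b$. This makes any separate study of $T_{11}$ unnecessary. Parts (1) and (2) are proved in section~\ref{s2}, (3) in section~\ref{s5} and (4) in section~\ref{s6}.

We start from the eta quotients
\[
A=\eta(z)^5/\eta(5z)=1-5x+5x^2+\cdots,\qquad B=\eta(5z)^5/\eta(z)=x+x^2+\cdots,
\]
where $x=e^{2\pi iz}$. The following facts are classical.
\begin{itemize}
\item $A^2$, $AB$ and $B^2$ are modular forms of weight 4 for $\Gamma_0(5)$ \cite[\S1.4]{O}.
\item A nonzero form of weight $4m$ for $\Gamma_0(5)$ vanishes to order at most $2m$ at infinity (the valence formula).
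\item On these forms the classical $T_p$ commutes with the Fricke involution $f(z)\mapsto 5^{-2m}z^{-4m}f(-1/5z)$ \cite[\S4.5]{Mi}.
\end{itemize}
By the first two, the $A^{2m-i}B^i=x^i+\cdots$, $0\le i\le2m$, are a $\Z$-basis of the weight $4m$ forms with expansion in $\Z[[x]]$.

\begin{definition}
$M\subset\Z/2[[x]]$ is spanned by the reductions of these forms, for all $m$, and $\modd=M\cap x\Z/2[[x^2]]$. Also $r$ is the reduction of $B$, and $C=r^2+r$. Finally $w$ is the automorphism $r\mapsto r+1$ of $\Z/2[r]$. ``Degree'' in this ring means degree in $r$.
\end{definition}

\begin{lemma}\label{forms}
$M=\Z/2[r]$, $F=r(r+1)^5$ and $G=r^5(r+1)$. Each $T_p$ stabilizes the space of elements of degree $\le 2m$, and commutes with $w$.
\end{lemma}

\begin{proof}
Comparing three coefficients shows that the Eisenstein series $E_4=1+240x+2160x^2+\cdots$ is $A^2+250AB+3125B^2$. Since $E_4$ reduces to 1, $A$ reduces to $r+1$. So the reductions in weight $4m$ are exactly the polynomials in $r$ of degree $\le2m$. The formulas for $F$ and $G$ follow from $\Delta(z)=A^5B$ and $\Delta(5z)=AB^5$.

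The classical $T_p$ reduces to our $T_p$. By the formula $\eta(-1/z)=\sqrt{z/i}\,\eta(z)$, the Fricke involution takes $A^{2m-j}B^j$ to $5^{3(m-j)}A^jB^{2m-j}$. So it preserves the $\Z[1/5]$-span of these forms, and reduces to $w$.
\end{proof}

In particular $F+G=C$, $FG=C^6$ and $w(G)=F$. The first identity shows that $C$ is odd. Since $M=\Z/2[r^2]\oplus C\cdot\Z/2[r^2]$, it follows that $\modd=C\cdot\Z/2[r^2]$.

\section{The space $\bm W$ as a quotient of $\bm{N2}$}
\label{s2}

Let $v=C^3+G=r^4+r^3$. The odd series
\[
C,\quad v,\quad G,\quad C^2v,\quad C^2G,\quad CGv
\]
have degrees $2,4,6,8,10,12$. As $G^2$ has degree 12, they are a $\Z/2[G^2]$-basis of $\modd$. Using $C^2F=C^8/G$ we may write
\begin{equation}\label{v}
v=C^8/G+C^2G+G,\qquad CGv=C^4G+G^2C.\tag{$*$}
\end{equation}

\begin{definition}\label{N2}
$N2$ is the $\Z/2[G^2]$-span of the five basis elements other than $C^2v$, and $N1$ is the $\Z/2[G^2]$-span of $G$.
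\end{definition}

Substituting $C=F+G$ shows that $G,F,F^2G,F^3,F^4G$ is another basis of $N2$. So these are the spaces of \cite{M5}.

Let $U_5$ and $\pr$ take $\sum c_nx^n$ to $\sum c_{5n}x^n$ and $\sum_{5\nmid n}c_nx^n$ respectively. Both commute with squaring and with each $T_p$.

\begin{lemma}\label{trace}
$N2$ is the kernel of $L=U_5+w$ on $\modd$. It is stable under each $T_p$, and contains $GC^{2^i}$ for all $i\ge1$.
\end{lemma}

\begin{proof}
For $f$ in $M$ we have $L(f^2)=L(f)^2$ and $L(Gf)=F\cdot L(f)$. Also $L(1)=0$, and $L(C)=0$ because $U_5$ and $w$ both interchange $F$ and $G$. So $L$ kills $G$, $C^8/G$ and every $G^jC^{2^i}$ with $i,j\ge0$. By \eqref{v} it kills $N2$. On the other hand $L(C^2v)=L(C^5)=x+\cdots$. So for a nonzero polynomial $g$, $L(g(G^2)C^2v)=g(F^2)L(C^5)\ne0$. This identifies the kernel, which is stable because $T_p$ commutes with $L$.
\end{proof}

\begin{definition}
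$V_n$ is the span of the $D_k$ with $k\le5n+2$. (So $V_{-1}=0$.)
\end{definition}

\begin{theorem}\label{quotient}
$\pr$ maps $N2$ onto $W$ with kernel $N1$. The elements of $N2$ of degree $\le12s+2$ map onto $V_{2s}$, and those of degree $\le12s+10$ map onto $V_{2s+1}$. Hence $N1$, $W$ and the $V_n$ are stable under each $T_p$, and $N2/N1\cong W$ as Hecke modules.
\end{theorem}

\begin{proof}
$\pr$ is $\Z/2[G]$-linear, $\pr(1)=0$ and $\pr(C)=D$. By \eqref{v}, the basis elements of $N2$, of degrees $2,4,6,10,12$, go to $D_1$, $D_3+D_7$, $0$, $D_7$, $D_9+D_{11}$. Multiplying by powers of $G^2$ gives the first two assertions. The last follows from Lemmas \ref{forms} and \ref{trace}.
\end{proof}

\begin{definition}
The \emph{class} of an integer prime to 10 is its image in $(\Z/40)^\times/\{1,9\}$, a group of exponent 2. For a class $c$, $W[c]$ is the span of the $D_k$ with $k$ in $c$.
\end{definition}

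\begin{lemma}\label{grading}
$T_p$ maps $W[c]$ into $W[pc]$. Furthermore $X$ and $Y$ map $V_n$ into $V_{n-1}$.
\end{lemma}

\begin{proof}
Mod 40, the exponents in $G$ are 5 and those in $D$ are 1 or 9. So those in $D_3$, $D_7$ and $D_9$ lie in $\{3,27\}$, $\{7,23\}$ and $\{9,1\}$. Since $9(k+10)\equiv9k+10$, every exponent in any $D_k$ has the class of $k$. Thus $W[c]$ consists of the elements of $W$ all of whose exponents lie in $c$. As $T_p$ stabilizes $W$ and multiplies the classes of exponents by $p$, the first assertion follows.

The $D_k$ that are in $V_n$ but not in $V_{n-1}$ have $k\equiv\pm1\bmod5$ when $n$ is even, and $k\equiv\pm2\bmod 5$ when $n$ is odd. By the first assertion, $X$ and $Y$ interchange these two kinds of index. So they vanish on $V_n/V_{n-1}$.
\end{proof}

Since $\chi$ is constant on classes, (1) and (2) are proved. Since $X$ and $Y$ are locally nilpotent, $W$ is a module over $R=\Z/2[[X,Y]]$.

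\section{A height on the basis of $\bm W$. The leading term of $\bm{T_3}$}
\label{s3}

Throughout, $q$ is a power of 2.

\begin{lemma}\label{recursion}
$X(G^{4q}u)=G^{4q}X(u)+G^qX(G^qu)$ for all $u$ in $\Z/2[[x]]$.
\end{lemma}

\begin{proof}
The series $F(x)^4+F(x)F(x^3)+F(x^3)^4$ is the reduction of $\Delta(z)^4+\Delta(z)\Delta(3z)E_4^6+\Delta(3z)^4$, a form of weight 48 for $\Gamma_0(3)$. By Sturm's theorem \cite{S}, such a reduction is 0 if it has no term of exponent $\le16$. That is the case here, since $F=x+x^9+x^{25}+\cdots$. Replacing $x$ by $x^5$ gives the same symmetric relation between $G(x)$ and $G(x^3)$.

Now $X$ is the sum of four ring homomorphisms $\varphi$ into $\mathbb{F}_4[[x^{1/3}]]$, given by $x\mapsto x^3$ and by $x\mapsto\omega x^{1/3}$ with $\omega^3=1$. Each satisfies $\varphi(G)^4=G^4+G\varphi(G)$. Raise this to the power $q$, multiply by $\varphi(u)$, and sum over $\varphi$.
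\end{proof}

\begin{lemma}\label{coefficient}
If $p\nmid l$, the coefficient of $x^l$ in $T_p^{q-1}(g)$ is the coefficient of $x^{lp^{q-1}}$ in $g$.
\end{lemma}

\begin{proof}
By induction on $i\ge1$, the coefficient of $x^{lp^{i-1}}$ in $g$ is that of $x^l$ in $Q_i(T_p)g$, where $Q_0=0$, $Q_1=1$ and $Q_{i+1}(T)=TQ_i(T)+Q_{i-1}(T)$. Since $Q_i(t+t^{-1})=(t^i+t^{-i})/(t+t^{-1})$, we have $Q_q(T)=T^{q-1}$.
\end{proof}

We call the $D_k$ \emph{monomials}. Each is uniquely $G^nD_l$ with $n\ge0$ even and $l$ in $\{1,3,7,9\}$. The \emph{digits} of $n$ are the distinct powers of 2 whose sum is $n$. A digit is \emph{active} if it is one of $4,16,64,\ldots$.

\begin{definition}
The \emph{height} of a monomial is given by
\[
h(D_1)=0,\quad h(D_3)=h(D_7)=1,\quad h(D_9)=2,\qquad
h(G^nD_l)=h(D_l)+\sum_{d\text{ a digit of }n}\sqrt d.
\]
\end{definition}

There are only finitely many monomials below a given height. A carry in binary addition replaces $2\sqrt d$ by the smaller number $\sqrt{2d}$. So for $e=G^nD_l$ and $q\ge2$,
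\begin{equation}\label{carry}
h(G^qe)\le h(e)+\sqrt q,\quad\text{with strict inequality if $q$ is a digit of $n$.}\tag{$**$}
\end{equation}

\begin{definition}
If $n$ has no active digit, $\partial G^n=0$. Otherwise $\partial G^n$ is obtained from $G^n$ by replacing the smallest active digit $d$ of $n$ by $d/4+d/16+\cdots+4$ (an empty sum when $d=4$).

Let $(i,j)$ be $(3,7)$ if $4\mid n$, and $(7,3)$ if not. For each monomial $e$ define $e'$ by the rules
\[
(G^nD_9)'=G^nD_i,\quad (G^nD_i)'=G^nD_1,\quad (G^nD_1)'=(\partial G^n)D_j,\quad (G^nD_j)'=(\partial G^n)D_9.
\]
\end{definition}

If the active digits are viewed as a binary counter, $\partial$ subtracts 1 from the counter. So it maps the $G^n$ that it does not kill bijectively onto all the $G^n$, $n$ even. It preserves $n\bmod4$ and lowers $\sum\sqrt d$ by exactly 2. Consequently \emph{$e\mapsto e'$ is a bijection from the monomials with $e'\ne0$ to all monomials, and it lowers the height by exactly $1$.}

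\begin{theorem}\label{leading}
For every monomial $e$, $Xe=e'+{}$a sum of monomials of height $<h(e)-1$.
\end{theorem}

\begin{proof}
Write $e=G^nD_l$ and use induction on $n$. For $n<8$ the map $e\mapsto e'$ is
\[
\begin{array}{ll}
D_{27}\mapsto D_9\mapsto D_3\mapsto D_1\mapsto0,\qquad&
D_{29}\mapsto D_{23}\mapsto D_{21}\mapsto D_7\mapsto0,\\[2pt]
D_{33}\mapsto D_{19}\mapsto D_{17}\mapsto D_{11}\mapsto0,\qquad&
D_{39}\mapsto D_{37}\mapsto D_{31}\mapsto D_{13}\mapsto0.
\end{array}
\]
The indices in each chain decrease, and form a coset of $\{1,3,9,27\}$ in $(\Z/40)^\times$. By Lemma~\ref{grading}, $X$ takes each entry to a sum of later entries in its chain. We must show that the very next entry always occurs. This amounts to saying that $X^3$ kills none of $D_{27},D_{29},D_{33},D_{39}$. By Lemma~\ref{coefficient} it is enough that these contain $x^{27}$, $x^{27\cdot7}$, $x^{27\cdot11}$, $x^{27\cdot13}$ respectively. For $D_{27}$ this is clear. For the others we list the solutions in odd positive integers with $5\nmid a$, and find an odd number each time:
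\[
\begin{array}{lll}
D_{29}=D^4GG^4: & 4a^2+5b^2+20c^2=189 & (1,1,3)\\[2pt]
D_{33}=D^8GG^4: & 8a^2+5b^2+20c^2=297 & (3,3,3)\\[2pt]
D_{39}=D^4GG^2G^4: & 4a^2+5b^2+10c^2+20d^2=351\quad & (3,3,5,1),\ (3,5,1,3),\ (3,3,3,3),\\
 & & (7,5,1,1),\ (7,3,3,1).
\end{array}
\]

Now let $n\ge8$, with largest digit $4q$. Write $e=G^{4q}u$, where $u=G^mD_l$ and $m<4q$. Then $h(e)=h(u)+2\sqrt q$. Call a sum of monomials of height $<h(e)-1$ negligible. Apply Lemma~\ref{recursion}, the induction hypothesis for $u$ and $G^qu$, and \eqref{carry}. Up to negligible terms,
\[
Xe=G^{4q}u'+G^q(G^qu)'.
\]

Suppose first that the rule for $e'$ involves $\partial$, and that $4q$ is the one and only active digit of $n$. Then $q\ge4$, so the same rule applies to $u$ and $G^qu$. It gives $u'=0$ and $G^q(G^qu)'=e'$, as required.

In all other cases $e'=G^{4q}u'$, and we show that $G^q(G^qu)'$ is negligible. We may assume that it is nonzero. By \eqref{carry} it suffices that one of the two multiplications by $G^q$ involve a carry. If $q$ is a digit of $m$, the inner one does. If not, $q$ is a digit of $m+q$, and the outer one does unless this digit is lost in passing from $G^qu$ to $(G^qu)'$. For it to be lost, the rule for $G^qu$ must involve $\partial$, and $q$ must be the smallest active digit of $m+q$. But then $e$ obeys the same rule, $4q$ is active, and $m<4q$ has no active digit. That is the case already treated.
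\end{proof}

\begin{definition}
$K(q)$ is the kernel of $X$ on $V_{2q^2-1}$.
\end{definition}

\begin{corollary}\label{bound}
$X$ maps $W_a$ onto $W_a$ and $W_b$ onto $W_b$, and $\dim K(q)\le2q$.
\end{corollary}

\begin{proof}
Every monomial is some $e'$, so $X:W\to W$ is onto by induction on the height. It preserves both summands.

Let $g$ be a nonempty sum of distinct monomials $e$ with $e'\ne0$. If $e$ has the greatest height among them, then $e'$ occurs in $Xg$, and so $Xg\neq0$. Hence $\dim K(q)$ is at most the number of monomials $e=G^nD_l$ in $V_{2q^2-1}$ with $e'=0$. For these, $n<2q^2$ and the digits of $n$ are among $2,8,32,\ldots$. This leaves $q$ choices of $n$, with two choices of $l$ for each.
\end{proof}

\section{A theta series attached to $\bm{\Z[\sqrt{-10}]}$. The kernel of $\bm{T_3}$}
\label{s4}

\begin{definition}
For $q\ge2$, $f_q=GD^{2q^2}=\sum x^{5a^2+2q^2b^2}$, the sum being over odd positive $a$ and $b$ with $5\nmid b$.
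\end{definition}

\begin{lemma}\label{theta}
$f_q$ lies in $K(q)\cap W_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{trace}, $GC^{2q^2}$ is in $N2$. Its degree is $4q^2+6\le12(q^2-1)+10$. So $f_q=\pr(GC^{2q^2})$ is in $V_{2q^2-1}$ by Theorem~\ref{quotient}. The exponents in $f_q$ are $1\bmod4$ and $\pm2\bmod5$, that is, 13 or 17 mod 20. So $f_q$ is in $W_b$. Finally, 3 divides $5a^2+2q^2b^2$ only when it divides both $a$ and $b$. So the two sums defining $T_3(f_q)$ cancel.
\end{proof}

\begin{lemma}\label{one}
The coefficient of $x$ in $Y^{q-1}T_{11}(f_q)$ is $1$.
\end{lemma}

\begin{proof}
Let $n=11\cdot7^{q-1}$. By Lemma~\ref{coefficient} we want the coefficient of $x^n$ in $f_q$. In any integer solution of $5a^2+2y^2=n$, $a$ is odd and $5\nmid y$. Also $y$ is even, since $n\equiv5\bmod8$. It suffices to show that exactly one positive solution has $y\equiv q\bmod2q$.

We identify a solution with the complex number $\alpha=a\sqrt5+y\sqrt{-2}$. Then $\sqrt{-2}\,\alpha$ is an element of $\Z[\sqrt{-10}]$ of norm $2n$. Let $\pi=\sqrt5+\sqrt{-2}$, so that $\pi\bar\pi=7$ and $\pi^2=3+2\sqrt{-10}$. Since $\Z\sqrt5+\Z\sqrt{-2}$ is a $\Z[\sqrt{-10}]$-module and $q-1$ is odd, we get solutions
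\[
\alpha_i=a_i\sqrt5+y_i\sqrt{-2}=(1+\sqrt{-10})\,\pi^i\bar\pi^{\,q-1-i},\qquad0\le i<q.
\]
In the Dedekind domain $\Z[\sqrt{-10}]$, 2 ramifies while 7 and 11 split. Write $(\sqrt{-2}\,\pi)=IP$, where $I$ and $P$ have norms 2 and 7. The ideals $(\sqrt{-2}\,\alpha_i)=I\cdot(1+\sqrt{-10})P^i\bar P^{q-1-i}$ and their conjugates run once through all the ideals of norm $2n$. The only units are $\pm1$. So the $(|a_i|,|y_i|)$ run once through all the positive solutions.

Suppose $0\le j<i<q$, and let $d=i-j$. Then $a_jy_i-a_iy_j$ is the coefficient of $\sqrt{-10}$ in
\[
\alpha_i\bar\alpha_j=11\cdot7^{q-1-d}(3+2\sqrt{-10})^d.
\]
The coefficient of $\sqrt{-10}$ in $(3+2\sqrt{-10})^d$ has the same 2-adic valuation as $2d$. For odd $d$ this follows from the binomial theorem, and each squaring multiplies the coefficient by twice an odd number. So $2q$ does not divide $a_jy_i-a_iy_j$. The $q$ ratios $y_i/a_i$ are therefore distinct mod $2q$, and must be all the even residues. Exactly one of them is $q$, and so exactly one $y_i$ is $q\bmod2q$.
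\end{proof}

\begin{theorem}\label{kernel}
The $Y^if_q$, $0\le i<q$, are a basis of $K(q)\cap W_b$. Their images under $T_{11}$ are a basis of $K(q)\cap W_a$. Also $Y^qT_{11}(f_q)=0$.
\end{theorem}

\begin{proof}
The two families lie in the stated spaces by Lemma~\ref{theta}, Theorem~\ref{quotient} and (1). Now $Y$ is nilpotent on $K(q)$, and by Lemma~\ref{one}, $Y^{q-1}$ kills neither $f_q$ nor $T_{11}(f_q)$. So each family is linearly independent. Since $\dim K(q)\le2q$, both are bases. The last assertion holds because $Y$ is nilpotent on the $q$-dimensional space $K(q)\cap W_a$.
\end{proof}

\section{An adapted basis of $\bm{W_a}$. The map $\bm{T_{11}:W_b\to W_a}$}
\label{s5}

The kernel of $X$ on $W$ is the increasing union of the $K(q)$. The next lemma lets us pass from this kernel to all of $W$.

\begin{lemma}\label{lift}
Let $E$ and $E'$ be vector spaces, each with a locally nilpotent operator $X$ that is onto. A linear map $E\to E'$ that commutes with $X$, and is bijective on the kernels of $X$, is bijective.
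\end{lemma}

\begin{proof}
In both spaces $0\to\ker X\to\ker X^{n+1}\xrightarrow{X}\ker X^n\to0$ is exact. By induction and the five lemma the map is bijective on each $\ker X^n$, and these exhaust the spaces.
\end{proof}

\begin{theorem}\label{eleven}
$T_{11}:W_b\to W_a$ is bijective.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{bound}, Theorem~\ref{kernel} and Lemma~\ref{lift}.
\end{proof}

Write $c_1(g)$ for the coefficient of $x$ in $g$. We use the usual pairing $(T,g)\mapsto c_1(Tg)$ in the following form.

\begin{definition}
$\Phi:W_a\to\Z/2[s,t]$ is the map $g\mapsto\sum_{i,j\ge0}c_1(X^iY^jg)\,s^it^j$.
\end{definition}

\begin{theorem}\label{adapted}
$\Phi$ is bijective, and the $m_{i,j}=\Phi^{-1}(s^it^j)$ are a basis of $W_a$ as in (3).
\end{theorem}

\begin{proof}
Let $X$ act on $\Z/2[s,t]$ by lowering the exponent of $s$ by 1 (and killing $\Z/2[t]$), and let $Y$ act likewise on the exponent of $t$. Then $\Phi$ commutes with $X$ and $Y$. By Lemma~\ref{one} and Theorem~\ref{kernel}, $\Phi(Y^iT_{11}f_q)$ is a polynomial in $t$ of degree exactly $q-1-i$, for $0\le i<q$. So $\Phi$ maps $K(q)\cap W_a$ bijectively to the polynomials in $t$ of degree $<q$. It is therefore bijective on the kernels of $X$, and Lemma~\ref{lift} applies. Since $XD=YD=0$, $\Phi(D)=1$.
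\end{proof}

\begin{corollary}\label{commutant}
$R=\Z/2[[X,Y]]$ acts faithfully on $W_a$. Every linear map $T:W_a\to W_a$ commuting with $X$ and $Y$ is multiplication by an element of $R$.
\end{corollary}

\begin{proof}
For $u$ in $R$, the coefficient of $X^iY^j$ in $u$ is $c_1(um_{i,j})$, so the action is faithful. Given $T$, let $u=\sum c_1(Tm_{i,j})X^iY^j$. Then $c_1(Tg)=c_1(ug)$ for all $g$ in $W_a$. Replacing $g$ by each $X^iY^jg$ gives $\Phi(Tg)=\Phi(ug)$, and so $Tg=ug$.
\end{proof}

\section{The Hecke algebra of $\bm W$}
\label{s6}

\begin{theorem}\label{operators}
The following hold on $W$.
\begin{enumerate}
\item[(a)] If $\chi(p)=1$, then $T_p=u$ for some $u$ in the ideal $(X,Y)$ of $R$.
\item[(b)] If $\chi(p)=-1$, then $T_p=uT_{11}$ for some $u$ in $R$.
\item[(c)] $T_{11}^2=\lambda^2$ for some $\lambda$ in $(X,Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be either $T_{11}^2$ or a $T_p$ with $\chi(p)=1$. By Corollary~\ref{commutant}, $T$ acts on $W_a$ as some $u$ in $R$. By Theorem~\ref{eleven} it acts on $W_b$ as the same $u$. Every $T_p$ kills $D$, as one sees from its expansion, so $u$ has no constant term. This gives (a).

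When $T=T_{11}^2$, write $u=u_0+Xu_1+Yu_2+XYu_3$ with the $u_i$ in $\Z/2[[X^2,Y^2]]$. By Lemma~\ref{grading} the four terms map $W[c]$ into the distinct summands $W[c]$, $W[3c]$, $W[7c]$, $W[21c]$, while $T$ maps $W[c]$ into itself. So $T=u_0$. As $u_0$ is a square in $R$, we get (c).

If $\chi(p)=-1$, apply Corollary~\ref{commutant} to $T_p\circ(T_{11}|_{W_b})^{-1}$. We get $u$ in $R$ such that $T_p+uT_{11}$ kills $W_b$. This operator commutes with $T_{11}$, so it also kills $T_{11}(W_b)=W_a$. This gives (b).
\end{proof}

Let $\newo=R[\varepsilon]/(\varepsilon^2)$. By (c), $W$ is an $\newo$-module with $\varepsilon$ acting as $T_{11}+\lambda$.

\begin{theorem}\label{main}
$\newo$ acts faithfully on $W$, and this action identifies it with the completed shallow Hecke algebra of $W$.
\end{theorem}

\begin{proof}
Any element of $\newo$ is $u_1+u_2(\varepsilon+\lambda)$ with $u_1,u_2$ in $R$, and acts as $u_1+u_2T_{11}$. Suppose it kills $W_b$. Separating components, we see that $u_1$ kills $W_b$ and $u_2$ kills $T_{11}(W_b)=W_a$. These $R$-modules are isomorphic and faithful, so $u_1=u_2=0$.

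Each finite-dimensional subspace of $W$ lies in some $V_n$. So the completed algebra is $\varprojlim H_n$, where $H_n$ is the finite algebra generated by the $T_p$ on $V_n$. As $X$ and $Y$ are nilpotent on $V_n$, the action gives continuous maps $\newo\to H_n$, and these are onto by Theorem~\ref{operators}. The map $\newo\to\varprojlim H_n$ is then onto because $\newo$ is compact, and one-to-one because the action is faithful.
\end{proof}

This proves (4).

\begin{remark}
By Theorem~\ref{operators} the $T_p$ generate the maximal ideal $(X,Y,\varepsilon)$ of $\newo$, and the algebra that they generate is dense. So $\newo$ is also the completion of that algebra for the topology defined by this ideal of $\newo$, as in the closing statement of \cite{M5}.
\end{remark}

\end{document}
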